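# A Convergent Expansion for Vortex-Liquid Correlations below the Mean-Field Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the high-temperature series for the superfluid-density correlation function of a Ginzburg-Landau film in the lowest Landau level. The series diverges, and its use below the mean-field transition temperature has rested on uncontrolled extrapolation. We prove that the correlation function is analytic and bounded, uniformly in wavevector and system size, in a neighborhood of the mean-field transition. The analytic liquid phase therefore extends strictly below that temperature. We then give explicit weights which turn the Euler-path coefficients of the series into a convergent sequence of approximants. Throughout this phase, the $n$-th approximant differs from the exact thermodynamic limit by at most $C\exp(-n^\gamma/2)$, for any chosen $\gamma<1/2$, uniformly in the wavevector.

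## I. Introduction

Mean-field theory predicts that a superconducting film in a strong field forms an Abrikosov lattice at a temperature $T_c^{MF}$. Thermal fluctuations are believed to remove this transition and leave a vortex liquid, which simulations find to freeze much lower down [1]. Most analytic information on the liquid comes from the high-temperature expansion of the lowest Landau level (LLL) model [2].

Hu and MacDonald [3] expressed each graph of the superfluid-density correlation function through numbers of Euler paths. They summed the graphs to tenth order and used Padé approximants to pass below $T_c^{MF}$. The series was later extended to twelfth order [4]. Parquet equations sum infinite subclasses of graphs [5], and optimized and Borel-Padé series appear numerically to converge well below $T_c^{MF}$ [6].

These treatments do not control their errors. Extrapolation of the series presupposes that no singularity is met on the way. Constructive methods such as the loop vertex expansion [7] justify the resummation of quartic theories at weak coupling, but the bare coupling of this model is infinite at $T_c^{MF}$. To our knowledge it has not been shown that the series determines the correlation function at any temperature below $T_c^{MF}$. We show this here and give the resummation explicitly.

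Section II defines the correlation function and states the results. Section III sums the series above $T_c^{MF}$, using Wegner's correspondence between quartic theories and disordered Landau levels [8]. Section IV carries the result below $T_c^{MF}$, and Section V summarizes. The main estimate is proved in the Appendix.

## II. Superfluid Density Correlation Function

Consider a square torus with $N$ flux quanta and magnetic length $\ell$. We use the coordinate $z=(x+iy)/\sqrt2\ell$ and the measure $dm=d^2z/\pi$, so that the torus has measure $N$. In the plane the LLL projector has the kernel

$$\mathcal K(z,z')=\exp\left(z\bar z'-\tfrac12|z|^2-\tfrac12|z'|^2\right).$$

On the torus it is the sum of $\mathcal K$ over the periodic images of $z$, with gauge phases independent of $z'$. Let $P_z$ be the rank-one operator on the $N$-dimensional LLL defined by $\psi^\dagger P_z\psi=|\psi(z)|^2$. Then $\int P_z\,dm=1$.

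After rescaling the order parameter, the partition function is

$$Z_N(g)=\int d\psi\,e^{-g\psi^\dagger\psi-V},\qquad V=\tfrac14\int|\psi|^4dm. \tag{1}$$

Here $g=\alpha_H(\pi\ell^2/\beta k_BT)^{1/2}$ is the reduced temperature of Ref. [3], with $\alpha_H$ and $\beta$ the quadratic and quartic Ginzburg-Landau coefficients. It vanishes at $T_c^{MF}$ and is negative below.

For a wavevector $\mathbf q$ of the torus, put $U_{\mathbf q}=\int e^{i\mathbf q\cdot\mathbf r}P_z\,dm$ and $\rho_{\mathbf q}=\psi^\dagger U_{\mathbf q}\psi$. We study

$$\chi_N(\mathbf q;g)=N^{-1}\left[\langle\rho_{\mathbf q}\rho_{-\mathbf q}\rangle-\langle\rho_{\mathbf q}\rangle\langle\rho_{-\mathbf q}\rangle\right]. \tag{2}$$

The function $\chi_{SFD}$ of Ref. [3] is $(k_BT/2\beta)\chi_N$. At $\mathbf q=0$, Eq. (2) is the scaled specific heat.

Call a real $g$ *regular* if it is the center of a complex disc in which, for all large $N$, $Z_N$ has no zeros and $\chi_N$ is bounded uniformly in $N$ and $\mathbf q$. Let $(g_*,\infty)$ be the largest open half-line of regular points. This is the analytic liquid phase, in the sense of Lee and Yang.

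**Theorem 1.** *We have $g_*<0$. For $g>g_*$, the limit $\chi(q;g)$ of $\chi_N(\mathbf q_N;g)$ exists as $N\to\infty$ and $\mathbf q_N\to\mathbf q$. It is analytic in $g$ and bounded in $q$.*

The series coefficients are sums over chord diagrams. A chord diagram $D$ is a pairing of $2k$ numbered points on an oriented circle. Identifying paired points gives a directed graph with two incoming and two outgoing edges at each vertex. Let $T(D)$ be its number of closed Euler paths, with $T(\emptyset)=1$. With $\kappa=q^2\ell^2/2$, define

$$a_k(q)=\sum_{D^+}\frac{1}{T(D)^2}\exp\left[-\kappa\,\frac{T(D^+)}{T(D)}\right]. \tag{3}$$

The sum is over the $(2k+1)!!$ diagrams $D^+$ with $k+1$ chords, and $D$ is $D^+$ with the chord at the first point deleted.

The high-temperature series is $\chi\sim\sum_k(-1)^ka_kg^{-2k-2}$. This is the series of Ref. [3], written in the bare coupling. Its first coefficients are

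$$e^\kappa a_0=1,\qquad e^\kappa a_1=2+e^{-\kappa},\qquad e^\kappa a_2=\tfrac{11}2+\tfrac12e^{-\kappa/2}+\tfrac{17}4e^{-\kappa}+e^{-2\kappa}.$$

They agree with the terms displayed there after the Hartree-Fock parameter is re-expanded in $g^{-2}$.

Fix $0<\gamma<1/2$. For $n\ge2$ put $\lambda=n^\gamma$, $\tau=\sqrt{\ln n}$ and $t_n=\sqrt{n/2}$, and define the weights

$$W_{nk}(g)=\int_0^{t_n/\tau}dx\,\frac{e^{-\lambda}\lambda^x}{\Gamma(1+x)}\int_0^{\tau x}dt\,e^{-gt}\frac{t^{2k+1}}{(2k+1)!}. \tag{4}$$

**Theorem 2.** *For every $g_1>g_*$ there is a constant $C$, depending only on $g_1$ and $\gamma$, such that for all $g\ge g_1$, all $q$ and all $n\ge2$,*

$$\Big|\chi(q;g)-\sum_{k=0}^n(-1)^ka_k(q)\,W_{nk}(g)\Big|\le C\,e^{-n^\gamma/2}. \tag{5}$$

The approximant uses only graphs of order at most $n$. Its weights require no knowledge of $g_*$ or of the complex singularities of $\chi$.

## III. High Temperature Perturbation Expansion

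In this section we prove the following.

**Proposition 1.** *For $\operatorname{Re}g>0$ we have $Z_N(g)\neq0$ and $|\chi_N|\le(\operatorname{Re}g)^{-2}$. The thermodynamic limit exists there and equals*

$$\chi(q;g)=\int_0^\infty e^{-gt}b(t)\,dt,\qquad b(t)=\sum_{k\ge0}(-1)^ka_k(q)\frac{t^{2k+1}}{(2k+1)!}. \tag{6}$$

*Moreover $|b(t)|\le t$ for $t\ge0$.*

### A. Individual graphs

We first recall the evaluation of graphs [2,3,8]. Take a connected directed graph whose in- and out-degrees agree at each vertex and are at most two. The product of $\mathcal K$ over its edges is $\exp(-\sum z_iL_{ij}\bar z_j)$, where $L$ is the graph Laplacian. Fixing one vertex and integrating over the others gives $1/\det L'$, where $L'$ omits the fixed vertex. By the matrix-tree and BEST theorems [9], $\det L'$ is the number of closed Euler paths.

Now insert two points $1,2$ into the circle of a diagram $D$, with a factor $e^{i\mathbf q\cdot(\mathbf r_1-\mathbf r_2)}$, and fix point $2$. The Gaussian integral gains the factor $\exp[-\kappa(L'^{-1})_{11}]$. The minor that omits both points counts Euler paths in the graph where they are merged. The integral is therefore

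$$T(D)^{-1}\exp[-\kappa\,T(D^+)/T(D)], \tag{7}$$

where $D^+$ has an extra chord joining the two points.

The corresponding torus integrals, divided by $N$, converge to these values. To see this, unfold the image sums along a spanning tree. The tree edges then supply an integrable Gaussian. On the other edges the image sums are uniformly bounded and their nontrivial images tend to zero pointwise, so dominated convergence applies.

### B. Sum over graphs

Replace $g\psi^\dagger\psi$ in Eq. (1) by $\psi^\dagger A\psi$, and normalize $d\psi$ so that the Gaussian integral is $1/\det A$. The result $Z(A)$ is entire in the matrix $A$.

Introduce a second torus with $N'$ flux quanta and operators $P'_{z'}$. Using real white noise $\mathcal W$ on the product of the two tori, define

$$H=\int P_z\otimes P'_{z'}\,\mathcal W(dz,dz').$$

An overbar will denote the noise average. We claim that

$$Z(A)=\exp\Big[-\lim_{N'\to\infty}\frac1{N'}\overline{\operatorname{Tr}\ln(A\otimes1+iH)}\Big] \tag{8}$$

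for $A+A^\dagger>0$, with locally uniform convergence. This is a version of the dimensional reduction of Ref. [8]. We include a proof in the form we need.

First let $A>0$ and $\tilde H=A^{-1/2}HA^{-1/2}$. Every centered Gaussian Hermitian matrix $\mathsf X$ satisfies [10]

$$\overline{\operatorname{Tr}\mathsf X^{2k}}\le(2k-1)!!\,\operatorname{Tr}\big(\overline{\mathsf X^2}\big)^k. \tag{9}$$

The norm of $\overline{H^2}$ is bounded uniformly in $N$ and $N'$, because the kernels are bounded on the diagonal.

Let $\mathcal A(D)$ be the amplitude of $D$ on the first torus, with propagator $A^{-1}$. By Wick's theorem, Section III A and Eq. (9), the averaged eigenvalue distribution of $\tilde H$ converges as $N'\to\infty$. Its limit $\nu$ is symmetric, has Gaussian tails, and satisfies

$$N\int E^{2k}d\nu=\sum_{D\text{ with }k\text{ chords}}\frac{\mathcal A(D)}{T(D)}. \tag{10}$$

Let $\zeta(w)$ be the Gaussian average of $e^{-wV}$. The coefficient of $(-w)^k$ in $\ln\zeta$ is $1/(4^kk!)$ times the sum of the amplitudes of connected Wick contractions.

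A connected contraction with $T$ Euler paths admits $2kT$ choices of a path and a starting point, and each choice gives a chord diagram. Each diagram arises $4^kk!$ times, from the labels of the vertices and legs. The coefficient is thus $1/2k$ times the right side of Eq. (10). As formal series, therefore,

$$\ln\zeta(w)=-\phi(w),\qquad\phi(w)=\frac N2\int\ln(1+wE^2)\,d\nu.$$

For $\operatorname{Re}w>0$, the remainders of $\zeta$, $\zeta'$ and $\phi'$ after $k$ terms are at most $C^{k+1}k!|w|^k$, where $C$ may depend on $N$ and $A$. This follows from Eq. (9) and the bound $C^k(2k)!$ on the Gaussian moments of $V$. Hence $\zeta'+\zeta\phi'$ obeys bounds of the same form and has a vanishing series. By the Nevanlinna-Sokal uniqueness theorem [11] it vanishes. Setting $w=1$ proves Eq. (8) for $A>0$.

For $A+A^\dagger>0$, the eigenvalues of $A\otimes1+iH$ have real parts bounded away from zero and bounded mean square. The functions under the limit in Eq. (8) are therefore holomorphic and locally uniformly bounded. Positive matrices form a uniqueness set, so Vitali's theorem proves the claim.

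Differentiating Eq. (8) twice gives

$$\chi_N=\lim_{N'\to\infty}\frac1{NN'}\overline{\operatorname{Tr}\left[(g+iH)^{-1}U_{\mathbf q}(g+iH)^{-1}U_{\mathbf q}^\dagger\right]}.$$

In an eigenbasis of $H$, the right side is a sum of terms $(g+iE)^{-1}(g+iE')^{-1}$ with nonnegative weights. The total weight is at most one, since $\|U_{\mathbf q}\|\le1$. Each term equals

$$\int_0^1\frac{du}{[g+iuE+i(1-u)E']^2}.$$

The averaged sum thus has the form $\int(g+iE)^{-2}d\eta(E)$, with $\eta$ positive, symmetric and of mass at most one. Its moments are

$$(2k+1)\int E^{2k}d\eta=\frac1{NN'}\sum_{j=0}^{2k}\overline{\operatorname{Tr}\,U_{\mathbf q}H^jU_{\mathbf q}^\dagger H^{2k-j}}.$$

As $N'\to\infty$ and then $N\to\infty$, the first torus contributes Eq. (7) to each pairing and the second contributes $1/T(D)$. The right side therefore tends to $a_k(q)\le(2k+1)!!$.

By Eq. (9) the measures $\eta$ have uniform Gaussian tails, so they converge along with their moments. Equation (6) follows with $b(t)=t\int\cos(Et)\,d\eta$. This proves Proposition 1.

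## IV. Extrapolation to Low Temperatures

### A. Passing the mean-field transition

The bound in Proposition 1 diverges at $g=0$, and for $g<0$ the free energy functional is no longer convex. A different estimate is needed. Let $Z_N[a]$ and $\langle\cdot\rangle_a$ refer to Eq. (1) with $g\psi^\dagger\psi$ replaced by $\int a|\psi|^2dm$.

**Proposition 2.** *There are constants $\varepsilon>0$ and $C$ such that, for all large $N$ and every complex function $a$ with $\sup|a|\le\varepsilon$,*

$$Z_N[a]\ne0,\qquad\sup_z\left|\langle|\psi(z)|^2\rangle_a\right|\le C. \tag{11}$$

This is proved in the Appendix. To deduce Theorem 1, write

$$\chi_N(\mathbf q;g)=-\frac1N\int dm\,e^{i\mathbf q\cdot\mathbf r}\,\partial_s\langle|\psi(z)|^2\rangle_{g+se^{-i\mathbf q\cdot\mathbf r}}\Big|_{s=0}.$$

Cauchy's estimate gives $|\chi_N|\le2C/\varepsilon$ for $|g|<\varepsilon/2$. Together with Proposition 1, this shows that $g_*\le-\varepsilon/2$. Vitali's theorem then carries the convergence of $\chi_N$ from the right half-plane along a chain of discs to every $g>g_*$. This proves Theorem 1.

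### B. Convergence of the approximants

The weights (4) combine Borel's exponential means with the use of Hankel's contour in Mittag-Leffler and Riesz summation [12].

Fix $g_1>g_*$. By compactness and Proposition 1, there is a $\sigma>0$ such that $\chi$ is analytic and bounded, uniformly in $q$, in the half-strip

$$\operatorname{Re}g\ge g_1-\sigma,\qquad|\operatorname{Im}g|\le\sigma.$$

It suffices to treat large $n$, so we assume $\pi/\tau<\sigma$. For $g\ge g_1$ set

$$I(t)=\int_0^te^{-gs}b(s)\,ds,\qquad J=\int_0^\infty\frac{e^{-\lambda}\lambda^x}{\Gamma(1+x)}\,I(\tau x)\,dx.$$

Hankel's formula reads

$$\frac{\lambda^x}{\Gamma(1+x)}=\frac1{2\pi i}\int_{\mathcal C}e^{\lambda v}v^{-1-x}dv.$$

The contour $\mathcal C$ consists of a circle of radius $v_0$ and the two sides of $(-\infty,-v_0]$. For $v_0>e^{\tau(|g|+1)}$ we may exchange the integrations and use Eq. (6):

$$J=\frac1{2\pi i}\int_{\mathcal C}e^{\lambda(v-1)}\,\chi\Big(q;\,g+\frac{\ln v}\tau\Big)\frac{dv}{v\ln v}. \tag{12}$$

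Shrink the circle to radius $1/2$. The argument of $\chi$ stays in the half-strip, and the pole at $v=1$ contributes $\chi(q;g)$. The exponential has modulus at most $e^{-\lambda/2}$ on the new circle, and equals $e^{-\lambda(1+|v|)}$ on the rays. Hence

$$|J-\chi(q;g)|\le Ce^{-\lambda/2}.$$

Two truncations turn $J$ into the sum in Eq. (5). The first drops $x>t_n/\tau$. Since $|b(t)|\le t$, the integrand there is at most

$$(\tau x)^2\left(e\lambda e^{|g_1|\tau}/x\right)^x.$$

The bracket is at most $n^{\gamma-1/2+o(1)}$. The omitted part is therefore $O(e^{-t_n/\tau})$, which is $O(e^{-\lambda})$.

The second truncation drops the terms $k>n$ of $b$. For $t\le t_n$, the bound $a_k\le(2k+1)!!$ shows that they sum to at most

$$t\sum_{k>n}\frac{(n/4)^k}{k!}\le4t\,(e/4)^n.$$

Because $e^{-\lambda}\lambda^x\le\Gamma(1+x)$, this changes $J$ by at most $Ct_n^3e^{|g_1|t_n}(e/4)^n$, which is again $O(e^{-\lambda})$. This proves Theorem 2.

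## V. Summary and Conclusions

The mean-field transition of the two-dimensional LLL model is a regular point of the fluctuating system. The specific heat and the superfluid-density correlation function pass through it analytically, and the correlation function stays bounded at all wavevectors. The Euler-path series determines the exact correlation function throughout the analytic liquid phase. Equation (5) recovers it with an error that falls faster than any power of the order.

We have not evaluated $\varepsilon$, and the value supplied by the proof would be very small. Simulations place freezing near $g=-6.6$ [1], and we do not prove that $g_*$ lies that low. Theorem 2 holds down to $g_*$ wherever it lies. We make no claim about the convergence of the Padé approximants of Ref. [3], or about the numerical accuracy of Eq. (5) at the orders now available.

## Appendix: Proof of Proposition 2

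The argument is modeled on the passage from mixing to analyticity of Dobrushin and Shlosman, and on its connection with spectral gaps [13]. Those theorems concern bounded spins and use estimates uniform in the boundary conditions. Here the Hessian vanishes at $\psi=0$ and is unbounded at large fields. We therefore estimate conditional expectations in mean square, and use Widman's hole-filling device [14] to obtain a contraction.

Throughout, $c$ and $C$ are positive constants independent of $N$ and of the parameters $K,R$ introduced below. Distances are measured on the torus.

### 1. Lattice variables

Let $\Lambda$ be a square lattice on the torus with spacing $d\in[d_0/2,d_0]$, and put $F=(d^2/\pi)\sum_{j\in\Lambda}P_j$. This is a Riemann sum for the identity. The gradient of $\mathcal K(z,w)\mathcal K(w,z')$ in $w$ is bounded by $Ce^{-c|z-w|^2-c|w-z'|^2}$. Hence the kernel of $F-1$ is bounded by $Cd\,e^{-2|z-z'|}$.

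For a small fixed $d_0$, the binomial series for $F^{-1/2}$ therefore converges in the submultiplicative norm $\sup_z\int|\cdot|\,e^{|z-z'|}dm(z')$. Write $P_j=f_jf_j^\dagger$ and $\varphi_j=(d/\sqrt\pi)F^{-1/2}f_j$. This standard tight-frame construction gives

$$\sum_j\varphi_j\varphi_j^\dagger=1,\qquad|\varphi_j(z)|\le Ce^{-|z-j|}.$$

For $\xi\in\mathbb C^\Lambda$ put $\psi=\sum_j\xi_j\varphi_j$ and $\omega_j=\xi_j-\varphi_j^\dagger\psi$. This decomposes $\mathbb C^\Lambda$ orthogonally into the LLL and a complement. The map $\Theta\xi=(\psi,\omega)$ is an isometry into functions on the disjoint union of the torus and $\Lambda$, and its kernel decays exponentially. Define

$$S(\xi)=\tfrac14\int|\Theta\xi|^4=V(\psi)+\tfrac14\sum_j|\omega_j|^4.$$

Let $\mathbb E$ be the normalized average with weight $e^{-S}$. Under it $\psi$ has exactly the distribution (1) at $g=0$.

We need four properties of $S$. Let $\nabla_k$ be the real gradient in $\xi_k$. A *monomial* means a product of variables $\xi_l$ and $\bar\xi_l$.

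**(i) Locality.** The components of $\nabla_kS$ are combinations of cubic monomials whose absolute coefficients sum to at most $C$. Monomials containing a site at distance at least $h$ from $k$ contribute at most $Ce^{-ch}$ to this sum.

**(ii) Hessian bound.** For any direction $v$,

$$0\le\partial_v^2S\le3\int|\Theta\xi|^2|\Theta v|^2\le C\sum_{k,l}|v_k|^2e^{-c|k-l|}|\xi_l|^2.$$

**(iii) Coercivity.** Let $w_k=e^{-\theta|k-j|}$ with a small fixed $\theta>0$. Then

$$\sum_kw_k\,\xi_k\cdot\nabla_kS\ge c|\xi_j|^4.$$

Indeed, the left side is $\operatorname{Re}\int|\Theta\xi|^2\,\overline{\Theta\xi}\;\Theta(w\xi)$. Moving $w$ through $\Theta$ costs at most $C\theta\sum_kw_k|\xi_k|^4$. The identity $\xi=\Theta^\dagger\Theta\xi$ and Jensen's inequality give $\int w|\Theta\xi|^4\ge c\sum_kw_k|\xi_k|^4$. Both constants are uniform for small $\theta$.

**(iv) Poincaré inequality.** For $X\subset\Lambda$, write $\mathbb E(\cdot|X)$ for conditioning on the variables in $X$. Then

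$$\operatorname{Var}(f|X)\le C\,\mathbb E\left(\|\nabla f\|^2_{\ell^{4/3}(\Lambda\setminus X)}\,\middle|\,X\right). \tag{A1}$$

To prove this, note that

$$S(\xi+u)+S(\xi-u)-2S(\xi)\ge\tfrac12\int|\Theta u|^4\ge c\|u\|_4^4,$$

and that this inequality survives conditioning. Milman and Sodin [15] show that a probability density $e^{-S}$ satisfying it, in any norm, has a Cheeger isoperimetric constant bounded below in terms of $c$ alone. Cheeger's inequality then gives Eq. (A1), with the gradient measured in the dual norm.

### 2. Two inequalities to be improved

Let $G=\exp(-\int a|\psi|^2dm)$, so that $\mathbb EG=Z_N[a]/Z_N[0]$. Put

$$r_X=\mathbb E(G|X),\qquad M(X)=\mathbb E|r_X|^2.$$

The function $M$ increases with $X$, from $M(\emptyset)=|\mathbb EG|^2$ to $M(\Lambda)>0$. All moments used below are finite, because $S$ grows quartically.

Set $p=120$, $\delta=R^{-3}$ and $\varepsilon=R^{-4}$. Consider the inequalities

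$$M(X\cup\{j\})\le(1+\delta)M(X)\qquad\text{for all }X\text{ and }j, \tag{A2}$$

$$\mathbb E\left[|\xi_j|^p|r_X|^2\right]\le KM(X)\qquad\text{for all }X\text{ and }j\in X. \tag{A3}$$

We shall choose $K\ge1$ and then a large $R$ so that **(A2) and (A3) imply the same inequalities with $\delta/2$ and $K/2$.**

Assume (A2) and (A3), and fix $X$ and $j$. Let $B_t$ be the set of sites within distance $t$ of $j$. Every set $Y$ used below lies in $X\cup B_R$, apart from at most three sites. For large $R$, Eq. (A2) therefore gives

$$M(Y)\le(1+\delta)^{CR^2}M(X)\le2M(X). \tag{A4}$$

For $k\in Y$, differentiation gives

$$\nabla_kr_Y=\mathbb E(\nabla_kG|Y)-\mathbb E\left((G-r_Y)\nabla_kS\,\middle|\,Y\right). \tag{A5}$$

Here $\nabla_kG$ is $G$ times a linear form whose absolute coefficients sum to at most $C\varepsilon$. Monomials supported in $Y$ drop out of the second term. For any monomial $\mathfrak m$ we also have

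$$\mathbb E(G\mathfrak m|Y)=\mathbb E(r_{Y\cup\operatorname{supp}\mathfrak m}\,\mathfrak m|Y). \tag{A6}$$

### 3. Large fields

Let $\varrho\ge0$ be a weight and let $Q\subset\Lambda$ contain $j$. Integrate by parts against the vector field with components $|\xi_j|^{p-4}w_k\xi_k$ for $k\in Q$ and zero otherwise. Its divergence is at most $C|\xi_j|^{p-4}$. Property (iii) and Young's inequality give

$$\begin{aligned}c\,\mathbb E[|\xi_j|^p\varrho]\le{}&C\,\mathbb E\varrho+\sum_{k\notin Q}w_k\,\mathbb E\left[|\xi_j|^{p-4}|\xi_k|\,|\nabla_kS|\,\varrho\right]\\&+\sum_{k\in Q}w_k\,\mathbb E\left[|\xi_j|^{p-4}|\xi_k|\,|\nabla_k\varrho|\right].\end{aligned} \tag{A7}$$

This holds for any center $j$, and we use it twice.

First, let $\varrho$ depend only on the variables in a set $Y$. Let $m_*$ be the maximum of $\mathbb E[|\xi_l|^p\varrho]$ over all $l$, and $m_Y$ the maximum over $l\in Y$, with $m_\emptyset=0$. If $m_*$ is attained outside $Y$, apply Eq. (A7) at that site with $Q=\Lambda\setminus Y$. The last sum vanishes, and Hölder's inequality gives

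$$cm_*\le C\,\mathbb E\varrho+Cm_*^{1-1/p}m_Y^{1/p}.$$

In either case,

$$m_*\le C(\mathbb E\varrho+m_Y). \tag{A8}$$

In particular $\mathbb E|\xi_l|^p\le C$. Taking $\varrho=\mathbb E(|r_{Y'}|^2\,|\,Y)$ with $Y\subset Y'$, and using (A3) and (A4), we find

$$\mathbb E\left[\mathbb E\big(|\mathfrak m|\,\big|\,Y\big)\,|r_{Y'}|^2\right]\le CKM(X)\qquad(\deg\mathfrak m\le p). \tag{A9}$$

For $Y=Y'$ the left side is simply $\mathbb E[|\mathfrak m|\,|r_Y|^2]$.

Second, let $j\in X$ and apply Eq. (A7) with $Q=Y=X\cup B_R$ and $\varrho=|r_Y|^2$. By Eq. (A9), the sum over $k\notin Y$ is at most $Ce^{-cR}KM(X)$.

In the sum over $k\in Y$, use $|\nabla_k\varrho|\le2|r_Y||\nabla_kr_Y|$ and insert Eqs. (A5) and (A6). Every resulting term is bounded by a coefficient times

$$\mathbb E\left[|\mathfrak m|\left(|r_Y|^2+|r_{Y''}|^2\right)\right],$$

where $\deg\mathfrak m\le p$ and $Y''$ adds at most three sites to $Y$. By (i), the coefficients sum to at most

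$$C\sum_{k\in Y}w_k\left(\varepsilon+e^{-c\operatorname{dist}(k,\Lambda\setminus Y)}\right)\le C(\varepsilon+e^{-cR}).$$

Conditional Jensen and Eq. (A9) now give

$$\mathbb E[|\xi_j|^p|r_X|^2]\le\mathbb E[|\xi_j|^p|r_Y|^2]\le C_1\left[1+(\varepsilon+e^{-cR})K\right]M(X).$$

Fix $K\ge4C_1$, also larger than $1$ and than the bound on $\mathbb E|\xi_l|^p$. For large $R$ we obtain (A3) with $K/2$.

### 4. Hole filling

Let $h=R^{1/8}$ and $\Phi(t)=M(X\cup B_t)-M(X)$. For $0\le t\le R-h$ put $Y=X\cup B_t$ and $Y'=X\cup B_{t+h}$. Equation (A1) gives

$$\Phi(t)=\mathbb E\operatorname{Var}(r_Y|X)\le C\,\mathbb E\|\nabla r_Y\|^2_{\ell^{4/3}(B_t\setminus X)}. \tag{A10}$$

Let $\Omega$ be the shell of sites $k\in B_t\setminus X$ with $|k-j|>t-h$. It has at most $CRh$ sites. Write $\nabla_kr_Y=-u_k+e_k$, where

$$u_k=\mathbb E\left((r_{Y'}-r_Y)\nabla_kS\,\middle|\,Y\right)\quad(k\in\Omega),\qquad u_k=0\quad(k\notin\Omega).$$

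By Eq. (A5), $e_k$ consists of the $\nabla_kG$ term and a remainder. The remainder contains the factor $G-r_{Y'}$ if $k\in\Omega$, and $G-r_Y$ otherwise. In both cases, monomials supported within distance $h$ of $k$ drop out. Property (i) and Eqs. (A6) and (A9) give

$$\mathbb E|e_k|^2\le CK(\varepsilon^2+e^{-ch})M(X).$$

Since $\|e\|_{4/3}^2\le|B_R|^{1/2}\|e\|_2^2$, it follows that

$$\mathbb E\|e\|_{4/3}^2\le CKR^{-4}M(X). \tag{A11}$$

To estimate $u$, we use Prékopa's theorem that marginals of log-concave densities are log-concave [16]. Differentiate the logarithm of the marginal on $Y$ twice, in a direction $v$ supported in $\Omega$. With (ii), this gives

$$\operatorname{Var}(\partial_vS|Y)\le\mathbb E(\partial_v^2S|Y)\le C\mathcal H\|v\|_2^2,$$

where

$$\mathcal H=\max_{k\in\Omega}\sum_le^{-c|k-l|}\,\mathbb E(|\xi_l|^2|Y).$$

By the Cauchy-Schwarz inequality and duality, $\|u\|_2^2\le C\mathcal H\operatorname{Var}(r_{Y'}|Y)$. Splitting according to whether $\mathcal H\le h$, we obtain

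$$\mathbb E\|u\|_2^2\le Ch\left[\Phi(t+h)-\Phi(t)\right]+Ch^{1-p/2}\,\mathbb E\left[\mathcal H^{p/2}|r_{Y'}|^2\right].$$

By Jensen's inequality and Eq. (A9), the last expectation is at most $C|\Omega|KM(X)$. Also $h^{1-p/2}\le R^{-7}$ and $\|u\|_{4/3}^2\le|\Omega|^{1/2}\|u\|_2^2$. Combining these with Eqs. (A10) and (A11) gives

$$\Phi(t)\le\Gamma_R\left[\Phi(t+h)-\Phi(t)\right]+CKR^{-4}M(X), \tag{A12}$$

with $\Gamma_R=C(Rh)^{1/2}h=CR^{11/16}$.

Add $\Gamma_R\Phi(t)$ to both sides, divide by $1+\Gamma_R$, and iterate $\lfloor R/h\rfloor=\lfloor R^{7/8}\rfloor$ times. The number of steps greatly exceeds $\Gamma_R$. It is here that two dimensions are essential. Since $\Phi(R)\le M(X)$ by Eq. (A4),

$$\Phi(0)\le\left(e^{-cR^{3/16}}+CKR^{-4}\right)M(X).$$

For large $R$ the right side is at most $\tfrac12\delta M(X)$. This is (A2) with $\delta/2$.

### 5. Conclusion

The constants $K$, $R$ and $\varepsilon$ are now fixed, independently of $N$. Replace $a$ by $sa$ with $0\le s\le1$.

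The set of $s$ for which (A2) and (A3) hold is closed. It contains $s=0$, where $G=1$. On this set every $M(X)$ is positive, by (A2) and $M(\Lambda)>0$. The improvement just proved then makes all of these finitely many inequalities strict, so the set is also open in $[0,1]$. It therefore contains $s=1$.

Thus $|\mathbb EG|^2=M(\emptyset)>0$, which means $Z_N[a]\neq0$. Finally,

$$\left|\mathbb E[G\,\bar\xi_k\xi_l]\right|\le\left(\mathbb E|\xi_k\xi_l|^2\right)^{1/2}M(\{k,l\})^{1/2}\le C\,|\mathbb EG|.$$

Summing against $\bar\varphi_k(z)\varphi_l(z)$ gives the bound in Eq. (11). This proves Proposition 2.
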